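# Near-Optimal Metric Distortion Under Probabilistic Voting

Claude

*Autonomous unpublished manuscript*

## Abstract

In the probabilistic voting model of Goyal and Sarmasarkar, voters and candidates lie in a metric space, and a voter's chance of ranking one candidate above another depends on the ratio of her distances to them. Let $\Delta\in[\sqrt2,3]$ be the distortion of a majority vote between two candidates in a large election. For arbitrarily many candidates, the best known explicit guarantee is $\Delta^2$, for Copeland.

We remove the square. Maximal Lotteries has distortion at most $\frac54\Delta$ for every probability function in the model. In the Plackett-Luce (PL) model with exponent $\theta\ge2$, its distortion is at most $\Delta+\frac14$. For $\theta=2$ we improve the bound from $2$ to $1.555$. A deterministic rule attains the same bounds in large elections. These guarantees are nearly optimal among weighted tournament rules: under PL, none can beat $\Delta$ as the number of candidates grows. We also show that Copeland has distortion at most $5+8/\theta$, and that stable lotteries go below $\Delta$ when $\theta$ is large.

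## 1 Introduction

A voting rule sees rankings, but its outcome is judged by the costs behind them. In metric distortion [ABP15], these costs are distances in an unknown metric space. A rule is measured by the worst-case ratio between the cost of its winner and that of the best candidate.

Goyal and Sarmasarkar [GS24] extended this framework to voters whose rankings are random. Classical guarantees need not survive the extension. Random Dictator and Plurality Veto both have classical distortion 3, yet under PL their distortion grows polynomially with the number of candidates.

The main constant bound in [GS24] is for Copeland. One majority comparison loses a factor of at most $\Delta$, and a Copeland winner reaches the optimum in two comparisons, which gives $\Delta^2$. Under PL this equals $2$ at $\theta=2$ and tends to $9$ as the noise vanishes. That work asks which rule minimizes distortion under PL. It also leaves open how to recover Copeland's classical bound of 5. We study two questions.

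*1. Must an election with many candidates pay the two-candidate loss twice?*

*2. Which classical guarantees survive a small amount of noise, uniformly in the number of candidates?*

### 1.1 Key Contributions

Throughout, $\Delta$ is the quantity denoted $\Delta_g(1/2)$ in [GS24]. Table 1 summarizes the main bounds.

**Table 1.** Distortion in large elections, in the worst case over the number of candidates.

| Model | Copeland bound [GS24] | Maximal Lotteries (this paper) | Lower bound for weighted tournament rules (this paper) |
|---|---|---|---|
| Any $g\in\mathcal G$ | $\Delta^2$ | $\frac54\Delta$ | – |
| PL, $\theta\ge2$ | $\Delta^2$ | $\Delta+\frac14$ | $\Delta$ |
| PL, $\theta=2$ | $2$ | $1.555$ | $1.414$ |
| PL, $\theta=4$ | $3.39$ | $2.10$ | $1.84$ |
| PL, $\theta\to\infty$ | $9$ | $3$ | $3$ |

**Informal Theorem (Theorems 1 and 3).** *In large elections, Maximal Lotteries has distortion at most $\frac54\Delta$. Under PL, the bound improves to $\Delta+\frac14$ for $\theta\ge2$ and to $\sqrt2+\frac9{64}$ for $\theta=2$. A deterministic weighted tournament rule satisfies the same three bounds.*

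Since $\Delta\ge\sqrt2>\frac54$, this is a strict improvement for every $g$. Neither rule needs to know $g$.

**Informal Theorem (Theorem 2).** *Under PL with $m$ candidates, every weighted tournament rule has distortion at least $\Delta-(\Delta-1)/m$ in large elections.*

For $\theta=2$, our upper bound is thus within 10% of the optimum for this class. We do not determine the optimum exactly.

**Informal Theorem (Theorems 4 and 5).** *Under PL, Copeland has distortion at most $5+8/\theta$ in large elections. As $\theta\to\infty$, Maximal Lotteries has distortion at most $3+o(1)$, and a rule based on stable 2-lotteries has distortion at most $\frac73+o(1)$, uniformly in $m$.*

### 1.2 Main Techniques

Let $B$ be the optimal candidate. By duality, the cost of a candidate $W$ exceeds $\Delta$ times the cost of $B$ by at most a multiple of $d(B,W)$ times the margin of $B$ over $W$. A maximal lottery makes the average margin nonpositive. The difficulty is that the unknown weight $d(B,W)$ may be correlated with the margin.

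We control this correlation using the fact that every candidate in the support ties with the lottery. This yields a correction for each voter whose average over the electorate is nonpositive. For a fixed voter, the candidates split into two classes, and pairs within one class can only help. What remains is an inequality in two real variables, whatever the number of candidates.

The deterministic rule takes its randomness from the vote counts modulo the square of a prime. If the ballots contain too little randomness for this, then every candidate in the support is almost optimal.

### 1.3 Related Work

**Metric Distortion.** In the classical model, Copeland has distortion 5 [ABP15], and the deterministic optimum is 3 [GHS20, KK22]. Maximal Lotteries [Kre65, Fis84] has distortion 3 [CRWW24]. This is optimal among weighted tournament rules [GKM17], and our lower bound builds on the tied elections used to show it. Deterministic weighted tournament rules cannot reach 3 [CRTW25]. Generalized stable lotteries achieve $2.137$ [Sha26] and $2.1248$ [CFH+26].

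The analysis in [CFH+26] corrects each voter's cost by a potential, depending on distances to the optimum, that cancels on average. Our main proof has the same form. The single-voter inequality is different, because our ballots need not agree with the distances.

**Distortion with Preference Strengths.** When all distance ratios are known, [AAZ19] obtains deterministic distortion $\sqrt2$ for two candidates and $2$ in general. The $\sqrt2$ example in Lemma 1, and the idea of charging costs to $d(B,W)$, appear there.

**Probabilistic Voting.** The closest work is [GS24], which introduced the model and the program defining $\Delta$. For utilitarian distortion with Bradley-Terry noise, [GHY25] analyzes Maximal Lotteries, and [AG26] analyzes Copeland and Borda. These results concern bounded utilities and do not give metric bounds.

**Reducing Randomness.** Modular arithmetic on numbers submitted by agents is used to derandomize mechanisms in [Wal23]. We apply this idea to the ballots themselves. Replacing a lottery by a sample of bounded size, as in our proof of Theorem 5, is used in [CGRW26].

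### 1.4 Preliminaries and Notation

There are $n$ voters and $m\ge2$ candidates in a pseudometric space with distance $d$. The cost of a candidate is $\mathrm{sc}(A)=\frac1n\sum_i d(i,A)$. Let $B$ minimize it, and write
$$\beta=\mathrm{sc}(B),\qquad D_W=d(B,W).$$
The triangle inequality gives $|\mathrm{sc}(A)-\mathrm{sc}(A')|\le d(A,A')\le \mathrm{sc}(A)+\mathrm{sc}(A')$. We write $x_+=\max\{x,0\}$.

Voter $i$ submits a ranking $\succ_i$. Let $|AA'|$ count the voters with $A\succ_iA'$, and let $\hat M(A,A')=(|AA'|-|A'A|)/n$. Costs and margins extend linearly to lotteries.

A *weighted tournament rule* is a possibly randomized rule that depends only on the counts $|AA'|$. A rule is *Pareto efficient* if it never elects a candidate who is unanimously ranked below another.

**Definition 1 (Maximal Lotteries).** A lottery $p$ is *maximal* for a skew-symmetric matrix $M'$ if $M'(A,p)\le0$ for all $A$. The rule $\mathrm{ML}$ draws its winner from any maximal lottery of $\hat M$.

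Maximal lotteries exist by the minimax theorem. Since $M'(p,p)=0$, every $W$ in the support of $p$ has $M'(W,p)=0$. If all voters rank $A$ above $W$, then for every lottery $p$,
$$\hat M(A,p)\ge\hat M(W,p)+p_W.\tag{1}$$
Hence $\mathrm{ML}$ is Pareto efficient.

## 2 Model and Two Basic Lemmas

Voters vote independently, with
$$\mathbb P[A\succ_iA']=g\big(d(i,A')/d(i,A)\big),$$
where $0/0=1$. The function $g$ belongs to the class $\mathcal G$ of [GS24]. We use only the following properties of this class:

- $g:[0,\infty]\to[0,1]$ is continuous and strictly increasing;
- $g(0)=0$ and $g(r)+g(1/r)=1$;
- $x\mapsto g(x/(1-x))$ is concave on $[1/2,1]$.

The distortion $\mathrm{dist}^{(g)}(f,n,m)$ is the supremum of $\mathbb E[\mathrm{sc}(f)]/\beta$ over all metrics and all ballot distributions with these marginals.

In the PL model with exponent $\theta>1$, a voter fills her ranking from the top, choosing among the remaining candidates with probabilities proportional to $d(i,A)^{-\theta}$. Its marginals are given by $g_\theta(r)=1/(1+r^{-\theta})$. Thus its distortion, $\mathrm{dist}^\theta_{\mathrm{PL}}$, is at most $\mathrm{dist}^{(g_\theta)}$.

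Set $h=2g-1$, so that $h(1/r)=-h(r)$. The expected margins are
$$M(A,A')=\frac1n\sum_i h\big(d(i,A')/d(i,A)\big).$$
For $r\ge1$, $h(r)$ is an increasing concave function of $\frac{r-1}{r+1}=\tanh(\frac12\ln r)$, and hence of $\ln r$. Therefore
$$h(r)\ge\frac{r-1}{r+1},\qquad h(rr')\le h(r)+h(r')\qquad(r,r'\ge1).\tag{2}$$

The first inequality implies $g(r)\le r$ for all $r$. Together with $D_W\le d(i,W)+d(i,B)$, this gives
$$D_W\,g\big(d(i,C)/d(i,W)\big)\le d(i,C)+d(i,B).\tag{3}$$
Averaging over $i$ and over $C\sim p$, for any lottery $p$, we obtain
$$\frac{1+M(W,p)}2\,D_W\le\mathrm{sc}(p)+\beta.\tag{4}$$

**Definition 2 (Two-candidate distortion [GS24]).** A *type* is a pair $(b,w)$ with $|w-b|\le1\le w+b$. Let $\Delta$ be the supremum of $\mathbb E[w]/\mathbb E[b]$ over finitely supported distributions on types with $\mathbb E[h(w/b)]\le0$.

**Lemma 1.** *We have $\sqrt2\le\Delta\le3$. There is $\lambda\in[1,\Delta]$ such that*
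$$w-\Delta b\le\lambda D\,h(w/b)\qquad\text{whenever }|w-b|\le D\le w+b.\tag{5}$$
*For $g_\theta$ with $\theta\ge2$, one can take $\lambda=1$. For $g_2$, we have $\Delta=\sqrt2$.*

*Proof.* Every type satisfies $w-3b\le h(w/b)$. If $w\ge b$, then (2) gives $h(w/b)\ge\frac{(w-b)^2}{w+b}\ge w-3b$. If $w<b$, then $h(w/b)\ge-(w+b)\ge w-3b$. Thus $\Delta\le3$. An equal mixture of the two types $(1/\sqrt2,\,1\pm1/\sqrt2)$ has zero margin and ratio $\sqrt2$, so $\Delta\ge\sqrt2$.

Inequality (5) is immediate if $w=b$. Otherwise we may scale so that $D=1$. Take types with $w>b$ and $w'<b'$, and mix them so that the margin is zero. The definition of $\Delta$ gives
$$\frac{w-\Delta b}{h(w/b)}\le\frac{w'-\Delta b'}{h(w'/b')}.$$
Any $\lambda$ between the supremum of the left side and the infimum of the right side satisfies (5). The types $(0,1)$ and $(1,0)$ show that $1\le\lambda\le\Delta$.

Now let $\theta\ge2$, and scale so that $b=1$; the case $b=0$ is immediate. For $w\le1$, lowering $\lambda$ to 1 preserves (5). For $w>1$,
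$$w-Dh(w)\le1+\frac{2(w-1)}{1+w^\theta}\le1+\frac{2(w-1)}{1+w^2}\le\sqrt2.$$
So $\lambda=1$ works. For $\theta=2$ and $w\le1$, we also have $w-Dh(w)\le\frac{2(1+w)}{1+w^2}-1\le\sqrt2$. Hence $\Delta=\sqrt2$ in this case. ∎

We fix such a $\lambda$, with $\lambda=1$ for $g_\theta$, $\theta\ge2$.

Cost ratios are unbounded, so unlikely profiles need some care. Define
$$\eta=\sup_{r\ge1}(r-1)g(1/r),\qquad\delta=\sqrt{32\ln(mn)/n}.$$
For $g_\theta$, Bernoulli's inequality gives $\eta\le1/\theta$. By the definition of $\eta$,
$$I(A,A'):=\frac1n\sum_i\big(d(i,A)-d(i,A')\big)_+\mathbb I[A\succ_iA']\quad\text{satisfies}\quad\mathbb E[I(A,A')]\le\eta\,\mathrm{sc}(A').\tag{6}$$
Let $\Omega$ be the event that, for all $A,A'$,
$$|\hat M(A,A')-M(A,A')|\le\delta\qquad\text{and}\qquad I(A,A')\le\eta\,\mathrm{sc}(A')+\delta\,d(A,A').$$

**Lemma 2.** *Every Pareto efficient rule $f$ satisfies $\mathbb E[\mathrm{sc}(f)\,\mathbb I(\Omega^c)]\le3\beta/n^3$.*

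*Proof.* Condition on the ballot of any one voter. Since $n\delta\ge4$, Hoeffding's inequality bounds each of the at most $2m^2$ one-sided failure probabilities by $e^{-n\delta^2/8}$. The conditional probability of $\Omega^c$ is therefore at most $q=2m^2(mn)^{-4}$.

A candidate $W\ne B$ wins only if some voter ranks it above $B$. Using $\mathrm{sc}(W)\le\beta+D_W$, and then (3) with $C=B$,
$$\mathbb E[\mathrm{sc}(f)\,\mathbb I(\Omega^c)]\le q\beta+q\sum_{W\ne B}\sum_iD_W\,\mathbb P[W\succ_iB]\le q(1+2mn)\beta\le\frac{3\beta}{n^3}.\qquad∎$$

## 3 Metric Distortion of Maximal Lotteries Under Probabilistic Voting

Set $\varepsilon=9/64$ if $g=g_2$, and $\varepsilon=\lambda/4$ otherwise. Let $\Lambda=\Delta+\varepsilon$.

### 3.1 Upper bound on the metric distortion of Maximal Lotteries

**Theorem 1.** *For every $g\in\mathcal G$ and all $m,n$ with $3\lambda\delta<1$,*
$$\mathrm{dist}^{(g)}(\mathrm{ML},n,m)\le\frac{\Lambda+3\lambda\delta}{1-3\lambda\delta}+\frac3{n^3}.$$
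*In particular, $\limsup_{n\to\infty}\mathrm{dist}^{(g)}(\mathrm{ML},n,m)\le\Lambda\le\frac54\Delta$. For $g_\theta$ with $\theta\ge2$, we have $\Lambda\le\Delta+\frac14$. For $g_2$, we have $\Lambda=\sqrt2+\frac9{64}<1.555$.*

We first prove an inequality in two variables. We then lift it to a single voter, and finally average over the voters.

Write $H=\lambda h$. For $u,v>0$, define
$$\sigma_-(u)=\Delta-u+(1+u)H(u),\qquad\sigma_+(v)=\Delta-v+(v-1)_+H(v),$$
$$\kappa(u,v)=2H(v/u)-H(v)+H(u),\qquad P(u,v)=\big(1+u-(v-1)_+\big)\kappa(u,v).$$
Both $\sigma_-$ and $\sigma_+$ are nonnegative, by (5) and $\Delta\ge1$.

The function $\kappa$ is antisymmetric, and
$$\kappa(u,v)\ge0\qquad\text{for }u\le v.\tag{7}$$
Indeed, if $u$ and $v$ lie on the same side of 1, then (2) gives $H(v)-H(u)\le H(v/u)$. If $u\le1\le v$, then $H(v)$ and $-H(u)$ are each at most $H(v/u)$.

**Lemma 3.** *For $0<u<v$,*
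$$P(u,v)\le16\varepsilon\qquad\text{and}\qquad P(u,v)\le4\varepsilon+\tfrac32\big(\sigma_-(u)+\sigma_+(v)\big).\tag{8}$$
*Consequently, for every $\pi\in[0,1]$,*
$$\pi(1-\pi)P(u,v)\le(1-\pi)\sigma_-(u)+\pi\sigma_+(v)+\varepsilon.\tag{9}$$

*Proof.* We prove (8) for $\varepsilon=\lambda/4$. The sharper constant for $g_2$ is proved in Appendix A.

Put $S=\Delta-1$, $s=u/v$ and $J=1+u-(v-1)_+$. By (7), we may assume $J>0$. For $x\in(0,1]$, let $Q(x)=(1+x)H(1/x)$. Then $Q(x)\le\lambda(1+x)$, and $\sigma_-(x)\ge0$ gives $Q(x)\le\Delta-x$. Eliminating $x$ between these two bounds,
$$Q(x)\le\frac{\lambda(\Delta+1)}{\lambda+1}\le\lambda+\frac S2.$$
The last step is equivalent to $(\lambda-1)(2\lambda+1-\Delta)\ge0$.

If $v\le1$, then $J=1+u\le1+s$. If $v>1$, then $J=1+s-(v-1)(1-s)$. In both cases $JH(v/u)\le Q(s)$. Since $\kappa\le2H(v/u)$, we get $P\le2Q(s)\le4\lambda$, which is the first bound in (8). For the second, we consider three cases.

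**Case 1: $v\le1$.** Since $H(v/u)\le H(1/u)$, we have $\kappa\le H(v/u)+H(1/v)$. Also $\sigma_+(v)=\Delta-v\ge S$. Thus
$$P\le Q(s)+Q(v)\le\lambda+\tfrac S2+(\Delta-v)\le\lambda+\tfrac32\sigma_+(v).$$

**Case 2: $u\ge1$.** Since $H(v/u)\le H(v)$, we have $\kappa\le H(v/u)+H(u)$. Moreover $\sigma_-(u)=\sigma_+(u)+2H(u)\ge2H(u)$, and (2) gives $\sigma_-(u)\ge S$. Thus
$$P\le Q(s)+2H(u)\le\lambda+\tfrac32\sigma_-(u).$$

**Case 3: $u<1<v$.** By (2), $\kappa\le H(v/u)$. We may assume $P>\lambda$, which forces $J>1$ and $H(v/u)>1/2$. With $t=v-1$, it follows that $t<u<1$ and $s>t/(1+t)$. Hence
$$P\le Q(s)-\frac{t(1-s)}2\le\Delta-s-\frac{t(1-s)}2\le\Delta-\frac{3t}{2(1+t)}\le\Delta-\frac{2t}{2+t}.$$
Since $H(v)\ge t/(2+t)$, the last expression is at most $1+\sigma_+(v)$. This completes the proof of (8).

For (9), let $\tau=\min\{\pi,1-\pi\}$. By (8), it suffices to show that
$$\tau(1-\tau)P\le\tfrac23\tau(P-4\varepsilon)_++\varepsilon\qquad\text{for }P\le16\varepsilon.$$
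This is clear for $P\le4\varepsilon$. On $[4\varepsilon,16\varepsilon]$ both sides are affine in $P$, and at $P=16\varepsilon$ the inequality reads $(1-4\tau)^2\ge0$. ∎

The next lemma is the core of the argument. It holds for every lottery, maximal or not.

**Lemma 4 (Single-voter inequality).** *For a lottery $p$ and a voter $i$, define*
$$a_{i,W}=\mathbb E_{C\sim p}\left[H\!\left(\frac{d(i,C)}{d(i,B)}\right)+2H\!\left(\frac{d(i,W)}{d(i,C)}\right)\right].$$
*Then*
$$\mathbb E_{W\sim p}\big[d(i,W)-a_{i,W}D_W\big]\le\Lambda\,d(i,B).$$

*Proof.* Adding a constant to all of the voter's distances preserves the triangle inequalities. By continuity, we may therefore assume these distances are positive. Scale so that $d(i,B)=1$. Let $W,C$ be independent draws from $p$, and write $w=d(i,W)$, $c=d(i,C)$ and $a_W=a_{i,W}$.

Call $W$ *low* if $a_W<0$, and *high* otherwise. Since $a_W$ is increasing in $w$, every low candidate is closer to the voter than every high candidate. Set
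$$D'_W=\begin{cases}1+w,&W\text{ low},\\(w-1)_+,&W\text{ high}.\end{cases}$$
Since $(w-1)_+\le D_W\le1+w$, we have $a_WD_W\ge a_WD'_W$.

Next, observe that $a_W=H(w)+\mathbb E_C[\kappa(c,w)]$. By the antisymmetry of $\kappa$,
$$\mathbb E[w-a_WD_W]\le\mathbb E[w-H(w)D'_W]+\tfrac12\,\mathbb E\big[(D'_C-D'_W)\kappa(c,w)\big].\tag{10}$$

In the first term, $w-H(w)D'_W$ equals $\Delta-\sigma_-(w)$ for low candidates and $\Delta-\sigma_+(w)$ for high candidates.

In the second term, $D'_W$ is nondecreasing in $w$ within each class. By (7), pairs from the same class contribute at most zero. A low candidate at distance $u$ and a high candidate at distance $v$ contribute $P(u,v)$, in either order.

Let $\pi$ be the probability of the high class. If $\pi\in\{0,1\}$, the right side of (10) is at most $\Delta$. Otherwise, let $u$ and $v$ be the distances to independent draws from $p$ conditioned on being low and high, respectively. The right side of (10) is at most
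$$\Delta+\mathbb E\big[\pi(1-\pi)P(u,v)-(1-\pi)\sigma_-(u)-\pi\sigma_+(v)\big],$$
which is at most $\Delta+\varepsilon$ by (9). ∎

**Lemma 5.** *Let $M'$ be skew-symmetric and within $\delta'$ of $M$ in every entry, where $3\lambda\delta'<1$. Every maximal lottery $p$ of $M'$ satisfies*
$$\mathrm{sc}(p)\le\frac{\Lambda+3\lambda\delta'}{1-3\lambda\delta'}\,\beta.$$

*Proof.* We have $M'(B,p)\le0$, and $M'(p,W)=0$ for $W$ in the support of $p$. For such $W$,
$$\frac1n\sum_ia_{i,W}=\lambda\big(M(B,p)+2M(p,W)\big)\le3\lambda\delta'.$$
Averaging Lemma 4 over the voters gives
$$\mathrm{sc}(p)\le\Lambda\beta+3\lambda\delta'\,\mathbb E_{W\sim p}[D_W]\le\Lambda\beta+3\lambda\delta'\big(\mathrm{sc}(p)+\beta\big).\qquad∎$$

*Proof of Theorem 1.* On $\Omega$, apply Lemma 5 with $M'=\hat M$ and $\delta'=\delta$. On $\Omega^c$, apply Lemma 2. ∎

If voters report exact distance ratios, as in [AAZ19], then the matrix $M$ for $g_2$ can be computed directly. Lemma 5 with $\delta'=0$ gives a randomized rule with distortion below $1.555$ in that model, for all $n$ and $m$.

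### 3.2 Lower bound on the metric distortion of weighted tournament rules

**Theorem 2.** *For every $\theta>1$, every $m\ge2$ and every weighted tournament rule $f$,*
$$\liminf_{n\to\infty}\mathrm{dist}^\theta_{\mathrm{PL}}(f,n,m)\ge\Delta-\frac{\Delta-1}m.$$

*Proof Sketch.* We use one good candidate and $m-1$ bad ones, with all expected margins equal to zero. Equal expectations are not enough, since the fluctuations of the counts could reveal the good candidate. We hide these fluctuations by adding $o(n)$ voters at random positions. The full proof is in Appendix B.

## 4 Metric Distortion of Deterministic Rules Under Probabilistic Voting

### 4.1 A deterministic version of Maximal Lotteries

Copeland is deterministic, so one may ask whether the improvement in Theorem 1 requires a randomized rule. In large elections it does not.

**Definition 3 (Rounded Maximal Lotteries, $\mathrm{RML}$).** List the $K=\binom m2$ unordered pairs of candidates as $(A_j,A'_j)$, for $0\le j<K$. Let $\ell$ be the smallest prime that is at least $n^{1/10}$.

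1. Write $\sum_j2^j|A_jA'_j|\bmod\ell^2$ as $Z_1+\ell Z_2$, with $0\le Z_1,Z_2<\ell$.
2. Round each $\hat M(A_j,A'_j)$ down to the grid $\ell^{-3}Z_1+\ell^{-2}\mathbb Z$, and extend the result to a skew-symmetric matrix $M'$.
3. Let $p$ be the lexicographically first maximal lottery of $M'$. Round its probabilities down to multiples of $1/\ell$, and give the remainder to the first candidate of largest probability.
4. Represent the rounded lottery as a sorted list of $\ell$ names, indexed from 0, and elect entry $Z_2$.

This is a deterministic weighted tournament rule.

**Theorem 3.** *For every $g\in\mathcal G$ and $m\ge2$, we have $\limsup_{n\to\infty}\mathrm{dist}^{(g)}(\mathrm{RML},n,m)\le\Lambda$.*

The proof is in Appendix C.

### 4.2 Upper bound on the metric distortion of Copeland

The next bound recovers the classical value of 5 as the noise vanishes.

**Theorem 4.** *For every $g\in\mathcal G$ and $m\ge2$, we have $\limsup_{n\to\infty}\mathrm{dist}^{(g)}(\mathrm{Copeland},n,m)\le5+8\eta$. For $g_\theta$, this is at most $5+8/\theta$.*

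*Proof.* Copeland elects a candidate $W$ with the most strict majority wins. It is Pareto efficient, so by Lemma 2 we may work on $\Omega$. There, averaging (5) shows that every $Y$ with $\hat M(Y,B)\ge0$ has $\mathrm{sc}(Y)\le(3+o(1))\beta$. This settles the case $\hat M(W,B)\ge0$.

Otherwise, some $Y$ has $\hat M(W,Y)\ge0$ and $\hat M(Y,B)\ge0$, or else $B$ would have more wins than $W$. Fix such a pair $W,Y$. Then $M(W,Y)\ge-\delta$ and $M(Y,B)\ge-\delta$.

Let $D=\min\{D_Y,D_W\}$. For a voter at distances $b,y,w$ from $B,Y,W$, every ranking satisfies
$$(D_W-D)\,\mathbb I[W\succ Y]+D\,\mathbb I[Y\succ B]\le2b+(w-y)_+\mathbb I[W\succ Y]+(y-b)_+\mathbb I[Y\succ B].$$
When only the first event holds, this follows from $D_W-D_Y\le2b+w-y$. When only the second holds, it follows from $D_Y\le b+y$. When both hold, it follows from $D_W\le b+w$.

Take expectations over an independent copy of the ballots, average over voters and use (6). We get
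$$\tfrac{1-\delta}2D_W\le(2+\eta)\beta+\eta\,\mathrm{sc}(Y).$$
Hence $\mathrm{sc}(W)\le\beta+D_W\le(5+8\eta+o(1))\beta$. ∎

**Example 1 (Copeland cannot match Theorem 1).** Let $\theta=2$. Place $Y,B,W$ at $0,1,3$ on a line, with $3/8$ of the voters at $0$ and $5/8$ at $2$. Then $M(W,Y)=M(Y,B)=0<M(B,W)$, and $\mathrm{sc}(W)/\mathrm{sc}(B)=7/4$. Move $B$ slightly toward $Y$, and then move a much smaller fraction of voters from $0$ to $2$. The majority relation becomes a strict cycle, so $W$ wins under adverse tie-breaking. Thus Copeland's distortion is at least $1.75$.

## 5 Metric Distortion of Stable Lotteries Under Probabilistic Voting

By Theorem 2, going below $\Delta$ requires more than pairwise counts. We show that this is possible when the noise is small.

**Definition 4 (Stable lotteries; see [CFH+26]).** Let $\varphi:[0,1]\to\mathbb R$ be continuous, nondecreasing and nonconstant, shifted so that $\int_0^1\varphi=0$. Given a lottery $p$, the *score* of $W$ on ballot $i$ is
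$$\int_0^1\varphi\big(p(\{C:W\succ_iC\})+\tau p_W\big)\,d\tau.$$
The lottery is *$\varphi$-stable* if every candidate has average score at most zero.

Such lotteries exist [CFH+26]. On each ballot the $p$-weighted scores sum to zero, so candidates in the support have average score exactly zero. The choice $\varphi(u)=u-\frac12$ gives maximal lotteries, and $\varphi(u)=u^2-\frac13$ gives stable 2-lotteries.

The rule $\mathrm{Stable}_\varphi$ draws a candidate from a $\varphi$-stable lottery. While the current candidate is unanimously ranked below another, the rule switches to that other candidate.

Ballots are *consistent* with $d$ if $A\succ_iA'$ implies $d(i,A)\le d(i,A')$. We say that $\varphi$ has *classical guarantee* $\rho$ if, for every finite set of weighted voters with consistent ballots, every $\varphi$-stable lottery costs at most $\rho$ times the optimum.

**Theorem 5.** *Suppose $\varphi$ has classical guarantee $\rho$. For every $\xi>0$ there is $\eta_0>0$ such that, for all $g\in\mathcal G$ with $\eta\le\eta_0$ and all $m$,*
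$$\limsup_{n\to\infty}\mathrm{dist}^{(g)}(\mathrm{Stable}_\varphi,n,m)\le\rho+\xi.$$
*If $\varphi$ is a polynomial with rational coefficients, the guarantee is needed only for unweighted voters.*

The proof is in Appendix D. The key point is that $\eta_0$ does not depend on $m$.

We apply the theorem to two known results for consistent ballots. Maximal lotteries have distortion at most $3$ [CRWW24], and stable 2-lotteries have distortion at most $7/3$ [CFH+26]. Under PL, this gives $3+o(1)$ and $\frac73+o(1)$ as $\theta\to\infty$.

Since $\Delta\to3$ in this limit [GS24], Maximal Lotteries is asymptotically optimal among weighted tournament rules. For all sufficiently large $\theta$, stable 2-lotteries beat that entire class in the worst case over $m$.

## 6 Discussion and Future Work

Passing from two candidates to arbitrarily many increases the achievable distortion by at most a factor of $5/4$ over that of a majority vote. A gap remains between our upper and lower bounds, and a better analysis of Maximal Lotteries cannot by itself close it.

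**Example 2.** Let $\theta=2$. Place $Y,B,W$ at $0,1,7$, with $21/50$ of the voters at $0$ and $29/50$ at $5$. The three costs are $2.9$, $2.74$ and $4.1$. The margins are $M(B,W)=0.0552$, $M(W,Y)=0$ and $M(Y,B)=12/41$. After moving a small fraction of voters to $5$, the unique maximal lottery weights $Y,B,W$ in proportion to these three margins. Its cost ratio exceeds $1.42>\Delta$.

**Future Work.** Does some weighted tournament rule achieve exactly $\Delta$? For which $\theta$ can full rankings beat $\Delta$? Theorem 5 gives no explicit threshold. Finally, $\mathrm{RML}$ is sensitive to single ballots and needs very large electorates. A natural deterministic rule with a comparable guarantee would be valuable.

## Appendix A. Proof of Lemma 3 for $\theta=2$

Here $\lambda=1$, $\Delta=\sqrt2$ and $h(r)=\frac{r^2-1}{r^2+1}$. We keep the notation of the proof of Lemma 3 and again assume $J>0$. We must show that
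$$P\le\tfrac94\qquad\text{and}\qquad P\le\tfrac9{16}+\tfrac32\big(\sigma_-(u)+\sigma_+(v)\big).$$

The identity $h(v)-h(u)=h(v/u)\big(1-h(u)h(v)\big)$ gives
$$\kappa=h(v/u)\big(1+h(u)h(v)\big).$$
Also $Q(x)\le\frac98$, because $(1+x^2)(9-8Q(x))=(1-4x)^2+x^2+8x^3$. Hence
$$P\le\tfrac98\big(1+h(u)h(v)\big)\le\tfrac94.$$
In the first two cases below, we conclude using $\frac98<\frac9{16}+\frac32S$.

**Case 1: $v\le1$.** We have $h(1/v)=(1-v)\frac{1+v}{1+v^2}\le\frac43(1-v)$. Thus $P\le\frac98+\frac32(1-v)$, while $\sigma_+(v)=S+(1-v)$.

**Case 2: $u\ge1$.** We have $P\le\frac98+\frac98h(u)$, while $\sigma_-(u)=S+\frac{2u}{1+u}h(u)\ge S+h(u)$.

**Case 3: $u<1<v$.** Put $x=h(v)$, $y=h(1/u)$, $t=v-1$ and $c=\max\{x,y,\frac57\}$. From $(c-x)(c-y)\ge0$ and $c^2\ge\frac12$, we get $x+y\le c(1+2xy)$. Therefore
$$\kappa=(x+y)\frac{1-xy}{1+xy}\le c.$$

If $x\ge\frac57$, then $v\ge\sqrt6$, and $P\le J\le3-\sqrt6<\frac9{16}$.

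Otherwise $c=\max\{y,\frac57\}$ and $P\le(1+u)c-\frac57t$. Direct substitution gives
$$\tfrac32\big(\sigma_-(u)+\sigma_+(v)\big)=3\sqrt2-\frac{3(1+u)}{1+u^2}-\frac{3t}{1+v^2}.$$
Since $4.68+\frac18<\frac9{16}+3\sqrt2$, it suffices to prove
$$(1+u)c+\frac{3(1+u)}{1+u^2}\le4.68\qquad\text{and}\qquad\frac{3t}{1+v^2}-\frac57t\le\frac18.$$

Clear denominators. For $c=\frac57$, the first inequality asks for the nonnegativity of
$$6.76-26u+27.76u^2-5u^3=(u-0.55)^2(22.26-5u)+0.02635-0.0015u,$$
which is positive on $[0,1]$.

For $c=y$, and for the second inequality, the corresponding polynomials are the left sides of
$$0.68-4u+5.68u^2+u^3\ge0.68-4.12u+6.34u^2,$$
$$14-74t+87t^2+40t^3\ge14-79t+113t^2.$$
Both estimates follow from $z^3\ge\frac23z^2-\frac19z$ for $z\ge0$. Both quadratics have negative discriminant, so they are positive. ∎

## Appendix B. Proof of Theorem 2

Fix $\xi>0$. Implicit constants may depend on $\xi$, $m$ and $\theta$.

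Given a pseudometric on the candidates, a voter may be assigned any distances $(x_A)$ satisfying
$$|x_A-x_{A'}|\le d(A,A')\le x_A+x_{A'}\qquad\text{for all }A,A'.\tag{11}$$
Distances between voters are then defined by shortest paths.

**The main voters.** There is a finitely supported distribution on types with $\mathbb E[h(w/b)]=0$, with $\mathbb E[w]/\mathbb E[b]\ge\Delta-\xi$, and with $w>0$ throughout. To obtain it, start from a nearly optimal distribution and add a little mass at $(2,1)$, which makes the margin negative. Next add a tiny constant to all coordinates. Finally add mass at $(0,1)$ until the margin is zero; this only increases the ratio.

Let $\zeta\in(0,1]$ be a lower bound on all the values $w$. We construct one instance for each choice of the good candidate $B$. Put $B$ at distance 1 from the other candidates, and put those at distance $\zeta$ from each other. A voter of type $(b,w)$ is at distance $b$ from $B$ and $w$ from all the others.

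Let $K=\binom m2$, $r=\lfloor n^{3/4}\rfloor$ and $n'=n-(K+1)r$. Assign $n'$ voters to the types in the prescribed proportions, up to rounding. Their vector of pairwise counts, $X^B\in\mathbb Z^K$, has mean $\frac{n'}2\mathbf 1+O(1)$. With probability $1-o(1)$,
$$\big\|X^B-\lfloor n'/2\rfloor\mathbf 1\big\|_1\le n^{0.6}.\tag{12}$$

**The masking voters.** Every $x\in[1,1+\zeta]^m$ satisfies (11) in all $m$ instances. Let $\mu(x)\in\mathbb R^K$ be the expected count vector of a voter at $x$, minus $\frac12\mathbf 1$.

These vectors span $\mathbb R^K$. Indeed, a linear functional that vanishes on them vanishes on $\mu(x)$ for all $x\in(0,\infty)^m$, by analyticity. Taking limits, it vanishes on the centered count vector of every deterministic ranking. Comparing two rankings that differ by an adjacent swap shows that each of its coefficients is zero.

Choose a basis $\mu(x^1),\dots,\mu(x^K)$. Call a voter at distance 1 from all candidates *neutral*; her ranking is uniformly random. Add $K+1$ blocks of $r$ voters each. Block 0 is neutral. In block $j\ge1$, the first $R_j$ voters are at $x^j$ and the rest are neutral, where the $R_j$ are independent and uniform on $\{0,\dots,r\}$.

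Let $Y_0$ be the count vector of block 0, let $Y_*$ be that of the other blocks, and put $Y=Y_0+Y_*$. The law of $Y$ does not depend on $B$.

**Claim.** *The total variation distance between $Y$ and $Y+s$ is $o(1)$, uniformly over integer vectors $s$ with $\|s\|_1\le n^{0.6}$.*

*Proof.* Fix a pair of candidates. Reveal the ballots of block 0, except for the order of this pair on the ballots where the two are adjacent. The number $N$ of such ballots is $\mathrm{Bin}(r,2/m)$. The count for this pair is then a constant plus $\mathrm{Bin}(N,1/2)$, and all other counts are fixed. So a unit shift in one coordinate changes the law of $Y_0$ by $O(r^{-1/2})$. Any integer shift of norm at most $n^{1/3}$ therefore changes it by $o(1)$.

Write $s=\sum_ja_j\mu(x^j)+O(1)$, with integers $a_j=O(n^{0.6})$. Construct a copy $Y'_*$ of $Y_*$ using $R'_j=R_j+a_j\bmod(r+1)$, keeping the ballots of all voters whose position is unchanged.

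With probability $1-o(1)$, no index wraps around. In that case $Y'_*-Y_*-s$ has mean $O(1)$ and variance $O(n^{0.6})$, so its norm is at most $n^{1/3}$ with probability $1-o(1)$. Adding the independent vector $Y_0$ proves the claim. ∎

By the claim and (12), the total count vector $X^B+Y$ is within $o(1)$ in total variation of a law that does not depend on $B$. Hence some $B$ is elected with probability at most $1/m+o(1)$ in its own instance. We can fix the values $R_j$ so that this remains true.

The masking voters change each cost by $o(1)$. The distortion is therefore at least $\frac1m+(1-\frac1m)(\Delta-\xi)-o(1)$. Letting $\xi\to0$ completes the proof. ∎

## Appendix C. Proof of Theorem 3

Fix $g$ and $m$. All estimates below are uniform over instances. By Bertrand's postulate, $\ell\le2n^{1/10}$. Take $n$ large enough that $\ell>\max\{2^K,m\}$ and $\delta<\ell^{-3}/2$.

The winner $W$ has $p_W\ge1/\ell$. By (1), a candidate unanimously ranked below another has $p_W\le2\ell^{-2}$. So $\mathrm{RML}$ is Pareto efficient, and by Lemma 2 it suffices to bound its cost on $\Omega$.

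Consider any skew-symmetric matrix within $\delta'=\delta+\ell^{-2}=o(1)$ of $M$. On $\Omega$, the matrix $M'$ is one of these. By Lemma 5, its maximal lotteries cost at most $(\Lambda+o(1))\beta$. By (4), every candidate in their support costs $O(\beta)$. Step 3 moves probability at most $m/\ell$ within the support. Thus the resulting list has average cost at most $(\Lambda+o(1))\beta$.

Let $\nu_i$ be the probability that two independent ballots of voter $i$ differ.

**Case 1: $\sum_i\nu_i\ge\sqrt n$.** Voter $i$ contributes $X_i=\sum_j2^j\,\mathbb I[A_j\succ_iA'_j]$ to the sum in Step 1. Distinct ballots give distinct integers in $[0,\ell)$, so their difference is invertible modulo $\ell^2$. For $a\not\equiv0\pmod{\ell^2}$ and an independent copy $X'_i$,
$$\left|\mathbb E\,e^{2\pi\mathrm iaX_i/\ell^2}\right|^2=\mathbb E\cos\frac{2\pi a(X_i-X'_i)}{\ell^2}\le1-\frac{8\nu_i}{\ell^4}.$$
Every nontrivial Fourier coefficient of $\sum_iX_i\bmod\ell^2$ thus has modulus at most $\exp(-n^{1/10}/4)$. Hence $(Z_1,Z_2)$ is within $o(1)$ of uniform in total variation.

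The $\ell$ possible grids partition $\ell^{-3}\mathbb Z$. Call a value of $Z_1$ *exceptional* if its grid contains a point within $\delta$ of some $M(A_j,A'_j)$. At most $K$ values are exceptional, so they contribute $o(1)\beta$ to the expected cost on $\Omega$.

For every other value, rounding $\hat M$ and rounding $M$ give the same matrix on $\Omega$. The winner is then entry $Z_2$ of a list determined by $M$ and $Z_1$ alone. These lists have entries of cost $O(\beta)$ and average cost at most $(\Lambda+o(1))\beta$. Near-uniformity of $(Z_1,Z_2)$ gives the required bound.

**Case 2: $\sum_i\nu_i<\sqrt n$.** Fix $W,Y$ with $D=d(W,Y)>0$. Put $w_i=d(i,W)$, $y_i=d(i,Y)$ and $z_i=\frac{w_i-y_i}{w_i+y_i}$.

Two independent ballots of voter $i$ disagree on this pair with probability $(1-h(w_i/y_i)^2)/2$, which is at most $\nu_i$. Since $g$ is strictly increasing, it follows that $\frac1n\sum_i(1-|z_i|)=o(1)$.

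Both $(w_i-y_i)/D$ and $h(w_i/y_i)$ have the sign of $z_i$. Both have absolute value in $[|z_i|,1]$, by the triangle inequality and (2). Therefore
$$\mathrm{sc}(W)-\mathrm{sc}(Y)=D\big(M(Y,W)+o(1)\big).$$
Since $D\le\mathrm{sc}(W)+\mathrm{sc}(Y)$, on $\Omega$ the condition $M'(W,Y)\ge0$ implies $\mathrm{sc}(W)\le(1+o(1))\,\mathrm{sc}(Y)$. This conclusion is trivial when $D=0$.

Finally, every $W$ in the support of $p$ reaches $B$ along edges with $M'\ge0$. Suppose not, and let $T\ni B$ be the set of candidates that $W$ cannot reach. Every member of $T$ strictly beats every nonmember. If $p(T)=0$, then $B$ beats $p$. If $p(T)>0$, then $p$ conditioned on $T$ beats $p$. Both contradict maximality.

Such a path can be taken with fewer than $m$ edges, so the winner costs at most $(1+o(1))\beta$. ∎

## Appendix D. Proof of Theorem 5

The rule is Pareto efficient, so by Lemma 2 we may fix a profile in $\Omega$.

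Suppose all ballots rank $Y$ above $W$. Then $M(Y,W)\ge1-\delta$, so at most a $\delta$ fraction of voters are closer to $W$ than to $Y$. Hence $\mathrm{sc}(Y)-\mathrm{sc}(W)\le\delta\big(\mathrm{sc}(Y)+\mathrm{sc}(W)\big)$. The final switches therefore multiply the cost by at most $1+o(1)$.

It remains to bound $\mathrm{sc}(p)$ for a $\varphi$-stable lottery $p$. We do so by building a nearby classical election. The constants $c_0,c_1,c_2$ depend only on $\varphi$.

**Step 1: Bounding the support.** Let $R$ be the largest $D_W$ over the support of $p$. Choose $u_0>0$ with $\varphi(u_0)<0$. By monotonicity,
$$\varphi(u)\le\varphi(u_0)+\frac u{u_0}\big(\varphi(1)-\varphi(u_0)\big)\qquad\text{for all }u\in[0,1].$$
A candidate $W$ in the support has average score zero. So the average argument of $\varphi$ in its score, which is $(1+\hat M(W,p))/2$, is at least some $c_0>0$. For large $n$, (4) gives
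$$R\le c_1\big(\mathrm{sc}(p)+\beta\big).\tag{13}$$

**Step 2: Sampling.** Fix $\zeta>0$. Draw $W_1,\dots,W_k$ independently from $p$, and put $W_0=B$. Treat these as $k+1$ distinct candidates, some possibly at the same location. Order copies of the same candidate by independent uniform labels $\tau_j\in[0,1]$. Averaging over the labels amounts to splitting each voter into $(k+1)!$ equal parts.

Let $q$ be uniform on $W_1,\dots,W_k$. Let $e_j$ be the average score of $W_j$ with respect to $q$ in this new election.

Fix a voter $i$, and define
$$U_j=p(\{C:W_j\succ_iC\})+\tau_jp_{W_j}.$$
Almost surely, the $U_j$ are ordered as the new ballot is. Moreover, $U_1,\dots,U_k$ are independent and uniform on $[0,1]$. Let $\chi_i$ be the supremum distance between their empirical distribution function and the uniform one.

The new score of $W_j$ on this ballot differs from $\varphi(U_j)$ by at most $\omega(\chi_i)$, where $\omega$ is the modulus of continuity of $\varphi$. The average of $\varphi(U_j)$ over the labels is the original score. Hence all the $e_j$ are within $\frac1n\sum_i\mathbb E_\tau[\omega(\chi_i)]$ of the original average scores.

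By the Glivenko–Cantelli theorem, the expectation of this error tends to zero as $k\to\infty$, at a rate depending only on $\varphi$. Also $|\mathrm{sc}(W_j)-\beta|\le R$. By the inequalities of Markov and Chebyshev, for some $k=k(\varphi,\zeta)$ we can fix a sample with
$$e_0\le\zeta,\qquad|e_j|\le\zeta\quad(1\le j\le k),\qquad\mathrm{sc}(q)\ge\mathrm{sc}(p)-\zeta R.$$

**Step 3: Making the ballots consistent.** For each voter $i$ of the new election, let
$$s_i=\max_{A\succ_iA'}\big(d(i,A)-d(i,A')\big)_+,$$
where $A,A'$ range over $W_0,\dots,W_k$. These candidates have cost at most $\beta+R$ and mutual distances at most $2R$. By the definition of $\Omega$, the average of $s_i$ is at most $(k+1)^2(\eta+2\delta)(\beta+R)$.

Give a step $A\to A'$ length zero if $A\succ_iA'$, and length $d(A,A')$ otherwise. Let $L_i$ be the resulting shortest-path distance, and define
$$d'(i,A')=\max_A\big(d(i,A)-L_i(A,A')\big).$$
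This function is consistent with the ballot, is 1-Lipschitz on the candidates, and is at least $d(i,\cdot)$. It therefore satisfies (11).

Along any step, $d(i,\cdot)$ decreases by at most the length of the step plus $s_i$. A shortest path needs at most $k$ steps. Thus $d'(i,B)\le d(i,B)+ks_i$.

**Step 4: Restoring stability.** The score vectors that a ballot can give to $W_1,\dots,W_k$ are the permutations of $\big(k\int_{(j-1)/k}^{j/k}\varphi\big)_{j\le k}$. By Rado's theorem [Rad52], their convex hull consists of the zero-sum vectors $x$ such that
$$\sum_{j\in T}x_j\le k\,\Phi(|T|/k)\quad\text{for all }T\subseteq\{1,\dots,k\},\qquad\text{where }\Phi(y)=\int_{1-y}^1\varphi.$$

The function $\Phi$ is concave and vanishes at 0 and 1. Hence $\Phi(y)\ge c_2\min\{y,1-y\}$, where $c_2=2\Phi(1/2)>0$. So the hull contains every zero-sum vector with $\|x\|_\infty\le c_2$. Note also that $\varphi(0)\le-c_2$.

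Choose a rational $\nu\in[\zeta/c_2,\,2\zeta/c_2]$. Since $\sum_{j\ge1}e_j=0$, we can add voters of total weight $\nu$ who rank $W_0$ last and have mean score vector $-(e_1,\dots,e_k)/\nu$. Place them at distance $R$ from every candidate. This satisfies (11) and is consistent with any ballot.

The total score of each $W_j$ with $j\ge1$ is now zero, and that of $W_0$ is $e_0+\nu\varphi(0)\le0$. So $q$ is $\varphi$-stable. If $\varphi$ is a polynomial with rational coefficients, all the scores are rational. The weights can then be chosen rational, and replicating voters gives an unweighted election.

**Step 5: Applying the classical guarantee.** The guarantee for the new election yields
$$\mathrm{sc}(p)-\zeta R\le\rho\Big(\beta+k(k+1)^2(\eta+2\delta)(\beta+R)+\nu R\Big).$$
Choose $\zeta$ small, which fixes $k$. Then choose $\eta_0$ small, and let $n\to\infty$. By (13), the error terms are an arbitrarily small multiple of $\mathrm{sc}(p)+\beta$. Rearranging gives $\mathrm{sc}(p)\le(\rho+\xi)\beta$. The choices of $\zeta$, $k$ and $\eta_0$ do not depend on $m$. ∎
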